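\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Xe}{X^1_{\mathrm{eo}}}
\newcommand{\by}{\bar y}
\allowdisplaybreaks

\begin{document}
\title{Global dynamics of even solutions to the generalized\\ Boussinesq equation for all powers $p>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the good Boussinesq equation on the line with the focusing nonlinearity $|u|^pu$. Li, Wang and Zhang proved that an even solution whose energy is at most slightly above that of the ground state scatters, blows up, or is trapped by a standing wave, provided that $p>6-\varrho$ with $\varrho$ small. We prove this classification for every $p>4$ and show that it is false for every $0<p<4$. The endpoint $p=4$ is left open. The main new tool is a monotonicity formula whose weight is a function of the cumulative energy. It requires no symmetry, and it holds in the potential well up to an explicit energy that exceeds half the ground-state energy.
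\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model and setting}
The generalized Boussinesq equation
\[
\partial_t^2u-\partial_x^2u+\partial_x^4u+\partial_x^2f(u)=0,\qquad f(u)=|u|^pu,\quad x\in\R,
\]
models long dispersive waves that travel in both directions. We study real solutions of its first-order form
\begin{equation}\label{GBQ}
u_t=v_x,\qquad v_t=(u-u_{xx}-f(u))_x .
\end{equation}
Put $X^s=H^s\times H^{s-1}$. The system is locally well posed in $X^1$, and the $X^1$ norm tends to infinity at a finite end of the lifespan $(T^-,T^+)$. The energy
\[
E(\vec u)=\tfrac12\|\vec u\|_{X^1}^2-\tfrac1{p+2}\|u\|_{L^{p+2}}^{p+2},\qquad \vec u=(u,v),
\]
is conserved. The subspace $\Xe$ of pairs with $u$ even and $v$ odd is invariant. We write $\U(t)$ for the linear group, and say that $\vec u$ scatters forward if $\U(-t)\vec u(t)$ converges in $X^1$ as $t\to\infty$.

The standing wave is $\vec Q=(Q,0)$, where $Q=(\frac{p+2}2)^{1/p}\operatorname{sech}^{2/p}(\frac{px}2)$. We set $E_Q=E(\vec Q)$. This wave belongs to a family of solitary waves, which contains stable members when $p<4$ \cite{BS}. Liu \cite{Liu} studied global existence and blow-up below $E_Q$. Maul\'en \cite{Ma} constructed the local center-stable manifold $\mathcal M$ of $\vec Q$ in $\Xe$.

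\subsection{Main results}
For which powers can one classify the even solutions up to an energy slightly above $E_Q$, as Nakanishi and Schlag \cite{NS} did for Klein--Gordon and Schr\"odinger equations?

Li, Wang and Zhang \cite{LWZ} obtained such a classification for $p>6-\varrho$. Their constant $\varrho<1/48$ comes from a perturbation argument at $p=6$, and they show that their key absorption estimate fails for $p<6$. They also report a gap in an earlier argument of Chen and Shao for even solutions below $E_Q$ with $p>5$; see \cite[Section~1.3]{LWZ}. More recently, Li and Wang \cite{LW} removed the symmetry assumption for data close to the standing wave, again for $p>6$. We answer the question for every $p\neq4$.

\begin{thm}[Global classification of even solutions]\label{main}
Let $p>4$. For every sufficiently small $\delta>0$ there is $\varepsilon_E>0$ with the following property. If $\vec u_0\in\Xe$ and $E(\vec u_0)<E_Q+\varepsilon_E^2$, then exactly one of the following holds.
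\begin{enumerate}
\item[(1)] $T^+=\infty$ and $\vec u$ scatters forward.
\item[(2)] $T^+<\infty$ and $\|\vec u(t)\|_{X^1}\to\infty$ as $t\uparrow T^+$.
\item[(3)] $T^+=\infty$, and there are $t_0\ge0$ and $\varsigma\in\{\pm1\}$ such that
\[
\varsigma\vec u(t_0)\in\mathcal M,\qquad \sup_{t\ge t_0}\|\vec u(t)-\varsigma\vec Q\|_{X^1}\le\delta ,
\]
and $u(t)\to\varsigma Q$ uniformly on compact intervals as $t\to\infty$.
\end{enumerate}
The backward statement follows by applying this to $(u,-v)(-t)$.
\end{thm}

The number $4$ cannot be lowered.

\begin{thm}[Failure for $p<4$]\label{sharp}
Let $0<p<4$. Every neighborhood of $0$ in $\Xe$ contains the whole orbit of a global solution with $\inf_{t\ge0}\|u(t)\|_{L^{p+2}}>0$. For a small neighborhood, this solution satisfies none of \textup{(1)--(3)}.
\end{thm}

\begin{Remark}
We do not settle $p=4$. Our monotonicity formula and rigidity theorem (Propositions~\ref{mono} and~\ref{rigid}) include that power, but our compactness argument does not. At $p=4$ one must also treat wide profiles governed by the mass-critical KdV and Schr\"odinger equations.
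\end{Remark}

Theorem~\ref{main} is known for $p>6$ \cite[Theorem~1.1]{LWZ}, so we need only treat $4<p\le6$. The proof passes through the following result, in which
\[
K_1(\vec u)=\|\vec u\|_{X^1}^2-\|u\|_{L^{p+2}}^{p+2}.
\]

\begin{thm}[Sub-threshold dynamics]\label{sub}
Let $4<p\le6$. Then $E_Q/2<0.682<E_Q$, and the following hold in both time directions.
\begin{enumerate}
\item[(i)] If $\vec u_0\in X^1$, $K_1(\vec u_0)>0$ and $E(\vec u_0)<0.682$, then the solution is global and scatters.
\item[(ii)] If $\vec u_0\in\Xe$ and $E(\vec u_0)<E_Q$, then the solution scatters when $K_1(\vec u_0)>0$ and blows up in finite time when $K_1(\vec u_0)<0$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proofs}
\noindent\textit{Scattering beyond half the ground-state energy.}
We use the Kenig--Merle method \cite{KM}. As observed in \cite{LWZ}, an even solution may split into two reflected pieces, so one needs scattering without symmetry up to the energy $E_Q/2$. This is Theorem~\ref{sub}(i).

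The obstacle below $p=6$ is a wave packet of width $L\gg1$. On such a packet the functional of \cite{LWZ} gains $L^{-3}$, while the bound for its error has size $L^{-p/2}$. We instead pair the cumulative energy with the energy flux, and compute the time derivative exactly. Its principal part is a sum of squares of three expressions that vanish on every solitary wave. Two corrections remove the remaining bad terms in the long-wave regime. After adding a total derivative, we obtain an integrand that is nonnegative pointwise. The constants are verified in Appendix~\ref{app}.

The principal term is modeled on the one-dimensional interaction Morawetz functionals of Planchon--Vega \cite{PV} and Colliander--Grillakis--Tzirakis \cite{CGT}; see also Tao's monotonicity formula for KdV \cite{Tao}. Zhang, Liu and Li \cite{ZLL} use nonlinear weights in cumulative densities, together with a flux correction, for the mass-critical KdV equation. Our scattering norm adapts that of Kenig--Ponce--Vega \cite{KPV} to the two frames $x\mp t$.

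\medskip\noindent\textit{Global dynamics.}
A virial argument of Duyckaerts--Merle type \cite{DM} excludes critical elements up to and including the energy $E_Q$. As in \cite{LW}, this makes a one-pass theorem unnecessary when $K_1>0$. When $K_1<0$ we use the regularized virial argument of \cite{LWZ}.

\subsubsection*{Notation}
We write $P(u,v)=u$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $D=-i\partial_x$, and $d(\vec u)=\min_\pm\|\vec u\mp\vec Q\|_{X^1}$. Unless stated otherwise, $4<p\le6$.

\section{Preliminaries}
\subsection{The local center-stable manifold}
We use the following form of \cite[Theorems~1 and~2]{Ma}; see also \cite[Section~2.1]{LWZ}.

\begin{lem}\label{trap}
There is $\delta_0>0$ such that every solution in $\Xe$ with $\sup_{t\ge0}\|\vec u(t)-\vec Q\|_{X^1}\le\delta_0$ has $\vec u(0)\in\mathcal M$, and $u(t)\to Q$ uniformly on compact intervals as $t\to\infty$.
\end{lem}

\subsection{Dispersive and smoothing estimates}
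The dispersive estimates of \cite{GNT} give, for $\vec g\in X^1$ and $2<q<\infty$,
\begin{equation}\label{free}
\lim_{|t|\to\infty}\|P\U(t)\vec g\|_{L^q}=0,\qquad
\|\partial_xP\U(t)\vec g\|_{L^8_tL^4_x}\lesssim\|\vec g\|_{X^1};
\end{equation}
see \cite[Lemmas~2.2 and~2.3]{LWZ}. For a time interval $I$, let $Y^q_\pm(I)$ have the norm $\|g(t,x\pm t)\|_{L^q_xL^{2q}_t(\R\times I)}$, and define
\[
S(I)=Y_+^{p+1}(I)+Y_-^{p+1}(I),\qquad N(I)=Y^1_+(I)+Y^1_-(I).
\]
These are Banach lattices. The norms on $I=\R$ are invariant under spacetime translations and reflections. Since $S$ is reflexive, the norm on $I$ is the supremum of the norms on compact subintervals.

By Minkowski's inequality, $\sum_i\|g\|_{Y^q_\pm(I_i)}^{2q}\le\|g\|_{Y^q_\pm(I)}^{2q}$ for disjoint $I_i\subset I$. Hence, if $\|g\|_{S(I)}\le B$, then $I$ splits into $C(B,\eta)$ intervals on which the norm is at most $\eta$. Also, H\"older's inequality bounds $\int_I\int_{-1}^1|u|$ by $C|I|^{p/(p+1)}\|u\|_{S(I)}$ when $|I|\ge1$. After decreasing $\delta_0$, it follows that
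\begin{equation}\label{long}
d(\vec u)\le\delta_0\text{ on }I,\quad |I|\ge1\quad\Longrightarrow\quad\|u\|_{S(I)}\gtrsim|I|^{1/(p+1)}.
\end{equation}
Put $\mathcal GF=-P\int_0^t\U(t-t')(0,F_x(t'))\,dt'$, so that $u=P\U(t)\vec u(0)+\mathcal Gf(u)$.

\begin{lem}\label{lin}
We have
\begin{gather}
\|P\U(t)\vec g\|_S\lesssim\|\vec g\|_{X^{1/2}},\label{lin1}\\
\Big\|\int\U(-t)(0,F_x)\,dt\Big\|_{X^{1/2}}+\|\mathcal GF\|_S\lesssim\|F\|_N,\label{lin2}\\
\|f(u)-f(\tilde u)\|_N\lesssim(\|u\|_S+\|\tilde u\|_S)^p\|u-\tilde u\|_S.\label{lin3}
\end{gather}
If $\vec g_n$ is bounded in $X^1$ and $P\U(t)\vec g_n\to0$ in $L^\infty_tL^3_x$, then $P\U(t)\vec g_n\to0$ in $S$.
\end{lem}

\begin{proof}
Let $\omega(\xi)=\xi\langle\xi\rangle$. Then $P\U(t)\vec g=e^{-it\omega(D)}g_++e^{it\omega(D)}g_-$ with $\|g_\pm\|_{H^{1/2}}\lesssim\|\vec g\|_{X^{1/2}}$. By reflection it suffices to estimate the first term in $Y^{p+1}_+$.

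The phase $\phi=\omega-\xi$ satisfies $\phi'\sim\xi^2/\langle\xi\rangle$ and $|\phi''|\sim|\xi|/\langle\xi\rangle$. Let $g_M$ be a dyadic piece of $g_+$ with $\pm\xi\sim M$, and let $u_M=e^{-it\omega(D)}g_M$. Take $\phi(\xi)$ as the Fourier variable and $x$ as the evolution variable. The new phase $\phi^{-1}$ has second derivative of size $M^{-5}\langle M\rangle^2$. Van der Corput's lemma and the $TT^*$ argument for the admissible pair $(5,10)$ give
\[
\|u_M\|_{Y^5_+}\lesssim(M^{-5}\langle M\rangle^2)^{-1/5}(M^2/\langle M\rangle)^{-1/2}\|g_M\|_{L^2}=\langle M\rangle^{1/10}\|g_M\|_{L^2}.
\]
With $\beta=5/(p+1)<1$, Bernstein's inequality yields
\[
\|u_M\|_{Y_+^{p+1}}\le\|u_M\|_{Y^5_+}^\beta\|u_M\|_{L^\infty_{t,x}}^{1-\beta}
\lesssim M^{(1-\beta)/2}\langle M\rangle^{\beta/10-1/2}\|g_+\|_{H^{1/2}}.
\]
This is summable over $M\in2^{\mathbb Z}$, which proves \eqref{lin1}. For fixed $M$, the function $u_M$ is the spacetime convolution of $P\U(t)\vec g$ with a Schwartz function. The last assertion therefore follows by dominated convergence in $M$.

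Since $\omega'\pm1\gtrsim\xi^2/\langle\xi\rangle$, Plancherel's theorem in $t$ shows that $D\langle D\rangle^{-1/2}e^{\pm it\omega(D)}$ maps $L^2$ to $L^\infty_xL^2_t$ in either moving frame. Duality gives the first bound in \eqref{lin2}.

For the second bound we use the Christ--Kiselev lemma for reversed norms \cite{MR}, \cite[Appendix~B]{BP}. It states that an integral operator bounded from $L^{a_1}_xL^{b_1}_t$ to $L^{a_2}_xL^{b_2}_t$ remains bounded when its kernel is restricted to $t'<t$, if $\max(a_1,b_1)<\min(a_2,b_2)$. Apply it, after a frequency truncation, to the composition of the two bounds just proved in each pair of frames.

Finally, $\||u|^{p+1}\|_N\lesssim\|u\|_S^{p+1}$ by the lattice property. Optimizing $|u|^p|g|\le\lambda|u|^{p+1}+\lambda^{-p}|g|^{p+1}$ in $\lambda>0$ gives \eqref{lin3}.
\end{proof}

\subsection{Variational structure}
Let $S_Q=\|Q\|_{H^1}^2$ and $\mathcal W=\{\|\vec u\|_{X^1}^2<S_Q\}$. We have
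\begin{equation}\label{EK}
E=\tfrac p{2(p+2)}\|\cdot\|_{X^1}^2+\tfrac1{p+2}K_1,\qquad E_Q=\tfrac p{2(p+2)}S_Q .
\end{equation}
By the variational characterization of $Q$ \cite[Lemma~2.6]{LWZ}, $K_1>0$ on $\mathcal W\setminus\{0\}$. Moreover $E\ge E_Q$ on $\partial\mathcal W$, with equality only at translates of $\pm\vec Q$. Thus a solution with $E\le E_Q$ that starts in $\mathcal W$ is global and stays there. By \eqref{EK}, data with $E\le E_Q$ and $K_1>0$ lie in $\mathcal W$.

Put $k=\frac32u_x^2+\frac12u^2+\frac12v^2-\frac{p+1}{p+2}|u|^{p+2}$ and $K_2=\int k$. For a smooth weight $\phi$ that is bounded with its derivatives, solutions obey the virial identity \cite{MPP,LWZ}
\begin{equation}\label{virial}
\frac d{dt}\int\phi\,uv=-\int\phi'k+\frac12\int\phi'''u^2 .
\end{equation}
The next lemma is \cite[Proposition~2.2]{LWZ}, where it is proved for all $p>2$ with a distance equivalent to $d$.

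\begin{lem}\label{sign}
There is $c_0>0$ such that, if $\vec u\in\Xe$, $d(\vec u)>0$ and $E(\vec u)<E_Q+c_0\min\{d(\vec u),1\}^2$, then either
\[
\min(K_1,K_2)\ge c_0\min\{\|\vec u\|_{X^1}^2,d(\vec u)\}\qquad\text{or}\qquad\max(K_1,K_2)\le-c_0d(\vec u).
\]
\end{lem}

\section{Dynamics below the ground-state energy}
\subsection{Scattering theory and wave operators}
By \eqref{lin1} and Minkowski's inequality, a solution has finite $S$ norm on compact subintervals of its lifespan.

\begin{pro}\label{scat}
\begin{enumerate}
\item[(i)] For each $B$ there are $\epsilon_B,C_B>0$ with the following property. Let $\vec u$ be a solution on $I\ni0$, and let $\tilde u=P\U(t)\vec g+\mathcal G(f(\tilde u)+F)$ with $\|\tilde u\|_{S(I)}\le B$. If
\[
\epsilon:=\|P\U(t)(\vec u(0)-\vec g)\|_{S(I)}+\|F\|_{N(I)}\le\epsilon_B,
\]
then $\|u-\tilde u\|_{S(I)}\le C_B\epsilon$. In particular, $\|u\|_{S}\lesssim\|\vec u(0)\|_{X^1}$ for small data.
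\item[(ii)] If $\|u\|_{S([0,T^+))}<\infty$, then $T^+=\infty$ and $\vec u$ scatters forward.
\item[(iii)] For each $\vec\psi\in X^1$ there is a solution on some $[t_0,\infty)$ with finite $S$ norm and $\U(-t)\vec u(t)\to\vec\psi$ in $X^1$. It lies in $\Xe$ if $\vec\psi$ does.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Split $I\cap[0,\infty)$ into $C(B,\eta)$ consecutive intervals $I_i$ with $\|\tilde u\|_{S(I_i)}\le\eta$. By Lemma~\ref{lin}, the numbers $\Delta_i=\|u-\tilde u\|_{S(I_i)}$ satisfy
\[
\Delta_i\le C\epsilon+C\sum_{l\le i}(\eta+\Delta_l)^p\Delta_l .
\]
Fix a small $\eta$, and conclude by continuity and induction on $i$. Negative times are treated in the same way.

(ii) Let $\delta_ag=g(\cdot+a)-g$. Comparing $\vec u$ with its translate in (i) gives $\|\delta_au\|_S\lesssim\|\delta_a\vec u(0)\|_{X^{1/2}}$; this is trivial when the right side is not small. Recall that
\[
\|\vec g\|_{X^1}^2\sim\|\vec g\|_{X^{1/2}}^2+\int_\R\|\delta_a\vec g\|_{X^{1/2}}^2\,\frac{da}{a^2}.
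\]
Then \eqref{lin2} and \eqref{lin3} give, for every interval $I\subset[0,T^+)$,
\begin{equation}\label{tail}
\Big\|\int_I\U(-t)(0,f(u)_x)\,dt\Big\|_{X^1}\le C(\vec u)\|u\|_{S(I)}^p .
\end{equation}
So $\U(-t)\vec u(t)$ converges in $X^1$ as $t\uparrow T^+$, and this forces $T^+=\infty$.

(iii) For large $t_0$, the integral equation from $t=\infty$ is a contraction on a small ball of $S([t_0,\infty))$, and it preserves parity. Its solution satisfies $\|\delta_au\|_S\lesssim\|\delta_a\vec\psi\|_{X^{1/2}}$. Hence \eqref{tail} holds, and Duhamel's formula defines the required solution in $C([t_0,\infty);X^1)$.
\end{proof}

\subsection{Compactness analysis}
We use the linear profile decomposition of \cite[Proposition~3.3]{LWZ}, in the following form that does not involve $p$. A bounded sequence in $X^1$ has a subsequence such that, for every $L$,
\[
\vec g_n=\sum_{i\le L}\U(-t_n^i)\vec\psi^i(\cdot-x_n^i)+\vec r_n^L .
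\]
Here $t_n^i\equiv0$ or $t_n^i\to\pm\infty$, and the pairs $(t_n^i,x_n^i)$ diverge from one another. The remainder converges weakly to zero in the frame of each profile, the squared $X^1$ norms decouple, and
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\|P\U(t)\vec r^L_n\|_{L^\infty_tL^3_x}=0 .
\]
If $\vec g_n\in\Xe$, each profile either lies in $\Xe$ with $x_n^i=0$, or occurs together with a distinct reflected copy. By \eqref{free} and the Br\'ezis--Lieb lemma, the energy also decouples, as in \cite[Lemma~3.2]{LWZ}.

For $\mathcal X\in\{X^1,\Xe\}$, let $E_c(\mathcal X)$ be the supremum of those $E'<E_Q$ for which $\|u\|_{S(\R)}$ is bounded over all data in $\mathcal X\cap\mathcal W$ with $E\le E'$. It is positive by Proposition~\ref{scat}(i). A \emph{critical element} in $\mathcal X$ is a solution with data in $\mathcal X\cap\mathcal W$, with $E\le E_c(\mathcal X)$, and with infinite $S$ norm on both half-lines.

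\begin{lem}\label{PS}
Let $\mathcal X=X^1$, or let $\mathcal X=\Xe$ and assume $E_c(X^1)>E_Q/2$. Let $\vec u_n$ be solutions in $\mathcal X$ such that
\[
\limsup_nE(\vec u_n)\le E_c(\mathcal X),\qquad\limsup_n\|\vec u_n(0)\|_{X^1}^2<S_Q .
\]
Assume that their $S$ norms on $[0,T_n^+)$ and on $(T_n^-,0]$, which may be infinite, both tend to infinity. Then a subsequence of $\vec u_n(0)$ converges in $X^1$ to the datum of a critical element, after translations if $\mathcal X=X^1$.

In particular, a critical element exists if $E_c(\mathcal X)<E_Q$.
\end{lem}

\begin{proof}
Decompose $\vec u_n(0)$. For large $n$ the profiles and the remainder lie in $\mathcal W$, where $E\sim\|\cdot\|_{X^1}^2$. The numbers $e_i=\lim_nE(\U(-t_n^i)\vec\psi^i)$ have sum at most $E_c(\mathcal X)$.

Suppose that $e_i<E_c(\mathcal X)$ for all $i$. By Proposition~\ref{scat}(iii), there are solutions $\vec z^{\,i}$ in $\mathcal W$ of energy $e_i$ with $\vec z^{\,i}(-t_n^i)-\U(-t_n^i)\vec\psi^i\to0$. They have finite $S(\R)$ norms by the definition of $E_c$. For a reflected pair, this uses $e_i\le E_Q/2<E_c(X^1)$. The small-data bound then gives $\sum_i\|z^i\|_S^2<\infty$.

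Put $z^i_n=z^i(t-t_n^i,x-x_n^i)$ and $\tilde u_n=\sum_{i\le L}z_n^i$. Approximate the $Y_\pm^{p+1}$ components of each $z^i$ by compactly supported functions. Their translates have disjoint supports for large $n$. Since all exponents in $S$ exceed $2$, Minkowski's inequality and \eqref{lin3} give
\[
\limsup_n\|\tilde u_n\|_S^2\lesssim\sum_i\|z^i\|_S^2,\qquad\Big\|f(\tilde u_n)-\sum_{i\le L}f(z_n^i)\Big\|_N\to0 .
\]
By Lemma~\ref{lin}, the free evolution of the remainder is small in $S$ for large $L$ and $n$. Proposition~\ref{scat}(i) now bounds $\|u_n\|_S$, a contradiction.

Thus one profile has energy $E_c(\mathcal X)$. It is the only profile, and the remainder tends to zero in $X^1$. If its time parameter diverged, the free evolution of $\vec u_n(0)$ would tend to zero in $S$ on one half-line, and Proposition~\ref{scat}(i) would bound $u_n$ there. So the data converge as claimed. If the limiting solution had finite norm on a half-line, the same proposition would again bound $u_n$ there.

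For the last assertion, take solutions in $\mathcal X\cap\mathcal W$ with $E\le E_c(\mathcal X)+1/n$ and with $S$ norm tending to infinity. Choose their time origins so that the norms on both half-lines diverge. The second hypothesis follows from \eqref{EK}.
\end{proof}

\subsection{A monotonicity formula}
In this subsection $4\le p\le6$. We replace $v$ by $-v$ and allow a force $F$:
\begin{equation}\label{forced}
u_t=-v_x,\qquad v_t=-\mu_x+F,\qquad\mu=u-u_{xx}-f(u).
\end{equation}
Put $\rho=u^2$, $n=|u|^p$ and $\nu=\frac2{p+2}n$. The energy density, the energy flux and the momentum density are
\[
e=\tfrac12\big(v^2+u_x^2+(1-\nu)\rho\big),\qquad j=v\mu+u_xv_x,\qquad m=uv .
\]
The three expressions that vanish on solitary waves are $T_x$, $W$ and $Z$, where
\[
T=e-(1-\nu)\rho,\qquad W=uv_x-u_xv,\qquad Z=v^2-u\mu .
\]
Where $u\ne0$, set
\[
c=\frac vu,\quad b=\frac{u_x}u,\quad\ell=\sqrt{1+b^2},\quad\Theta=c^2+b^2-1+n,\quad\xi=\frac{|c|-1}{\max(|c|,1)},\quad\chi(c)=c\,\xi .
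\]
Direct differentiation gives
\begin{equation}\label{syz}
T_x=vv_x-u_x\mu=cW+bZ,\qquad c_x=W/\rho,\qquad b_x=Z/\rho-\Theta .
\end{equation}

The cumulative energy is $\varphi(t,x)=\frac12\int\operatorname{sgn}(x-x')e(t,x')\,dx'$. Let
\[
\varphi_0=0.341,\qquad y=|\varphi|/\varphi_0,\qquad\by=1-y,\qquad\Omega=(1-y^2)^{-1}.
\]
Let $h=h(\varphi)$ be the odd polynomial with
\begin{equation}\label{hdef}
h'(0)=1,\qquad h'''=1.6+4.5y^2+7y^6 .
\end{equation}
Primes on $h$ denote derivatives in $\varphi$. With $r=\frac14-\frac\nu{p+4}$, define
\[
\mathfrak M(\vec u)=\int h\,(j+3m)+h\,\nu m\Big(\frac{p-2}2-p\xi\Big)+h''\,r\rho^2m\,\ell\ dx .
\]

\begin{pro}[Monotonicity]\label{mono}
Let $\vec u$ be a $C^1$ solution of \eqref{forced} with spatial frequencies in a fixed compact set. Suppose that $\vec u(t)\in\mathcal W$ and $0<E(\vec u(t))\le E_1<0.682$. Then $|\mathfrak M|\le C(1+\|\vec u\|_{X^2})$ and, for almost every $t$,
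\[
\frac d{dt}\mathfrak M\ge0.002\int u^{10}u_x^2\,dx-C(1+\|\vec u\|_{X^2})\|F\|_{L^2},\qquad C=C(E_1).
\]
\end{pro}

\begin{proof}
\textit{Step 1: the amplitude and the force.}
By \eqref{EK}, $\rho\le\frac12\|\vec u\|_{X^1}^2<1.03$. So $\nu<5/9$ and
\[
e\ge\sqrt{1-\nu}\,|uu_x|\ge(1-0.6\nu)|uu_x|.
\]
For $\rho\le1$ we have $\nu\le\rho^2/3$. Integrating $e$ over each side of $x$ gives $\varphi_0\by>\frac12\rho_1(1-\rho_1^2/15)$, where $\rho_1=\min(\rho,1)$. Since $\frac{29}{60}2^{-1/2}>\varphi_0$, it follows that
\begin{equation}\label{amp}
\rho^2\le\tfrac12\by^2 .
\end{equation}
Also $y\le E_1/0.682<1$, so all weights below are bounded.

The force changes $\varphi_t$ by $O(\|F\|_{L^2})$ and $j_t$ by $F\mu+u_xF_x$. Integrate the last term by parts and use $\|j\|_{L^1}+\|eu_x\|_{L^2}\lesssim1+\|\vec u\|_{X^2}$. The other densities are $O(|v|(|u|+|u_x|))$, and their $v$-derivatives are $O(|u|+|u_x|)$. This proves the bounds for $\mathfrak M$ and for the contribution of $F$, which we omit from now on.

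We write $\equiv$ for equality modulo an $x$-derivative. For almost every $t$, the function $u(t)$ is analytic and not identically zero, so its zeros are isolated. All densities and fluxes below contain enough powers of $u$ to be Lipschitz across these zeros. It is therefore enough to compute where $u\neq0$.

\medskip\noindent\textit{Step 2: the principal term.}
We have $\varphi_x=e$, $\varphi_t=-j$, $m_t=-(u\mu+T)_x$, and
\[
j_t=\big(T_{xx}-2v_x^2-2\mu^2+2(1-n)u\mu\big)_x-\big(1-(p+1)n\big)(2vv_x-T_x).
\]
We use the identities
\begin{gather*}
2nvv_x=(\nu v^2)_x+p\nu cW,\qquad j^2+T_x^2=(e+T)(v_x^2+\mu^2),\\
jm-eu\mu=u\mu T+uu_xT_x,\qquad e_x=T_x+2(1-n)uu_x,\\
\rho(v_x^2+\mu^2)=W^2+Z^2+2uu_xT_x+(v^2-2Z)(e+T),\\
2e-v^2-u\mu=(uu_x)_x+\tfrac p2\nu\rho .
\end{gather*}
Integrating the fluxes by parts, and then the term $-h'eT_{xx}$, we obtain
\[
\partial_t[h(j+3m)]\equiv h'\mathcal D+(p+1)h(p\nu cW-nT_x)+h'(uu_xT)_x+h''e^2T_x,
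\]
where
\[
\mathcal D=2T_x^2+(1-\nu)(W^2+Z^2)+\nu\big[\tfrac p2\rho T-peZ-(p+4)\rho bT_x-(v^2-2Z)T\big].
\]
Since $(r\rho^2)_x=(1-\nu)\rho uu_x$, two more integrations by parts give
\[
h'(uu_xT)_x\equiv-h''e\,uu_xT\equiv h''(\rho T+r\rho^2)T_x+h'''eT(\tfrac12\rho T+r\rho^2).
\]

\medskip\noindent\textit{Step 3: the corrections.}
Put $J=j-ce=cT-cZ+bW$. The operator $\partial_t+c\partial_x$ maps $\varphi,u,c,b$ to $-J$, $-W/u$, $u^{-1}(Z/u)_x$ and $-u^{-1}(W/u)_x$, respectively. Also $u_t+(cu)_x=0$. Hence, for a function $H(\varphi,u,c,b)$,
\[
\partial_t(uH)\equiv-uH_\varphi J-WH_u-\frac Zu(H_c)_x+\frac Wu(H_b)_x .
\]
Put $q=1-\nu+r$, so that $\partial_u(ur\rho^2)=q\rho^2$. Using \eqref{syz}, we find
\begin{align*}
\partial_t[h\nu m]&\equiv-h'\nu(v^2T-TZ+\rho bT_x)-(p+1)h\nu T_x,\\
\partial_t[-h\nu m\xi]&\equiv h'\nu(\rho\chi J+e\chi'Z)+(p+1)h\nu(\chi W+b\chi'Z)+h\nu\chi''WZ/\rho,\\
\partial_t[h''r\rho^2m\ell]&\equiv h'''r\rho^2\Big[-\ell v^2T+\frac b\ell(e-\rho\ell^2)T_x+\frac{\ell^2T-b^2e}\ell Z\Big]-\frac{h''q\rho^2}\ell(T_x+b^3Z)\\
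&\quad+h''r\rho^2\Big[\frac{bW^2}{\rho\ell}+b_x\big(\ell^{-3}T_x-b(\ell^{-1}+\ell^{-3})Z\big)\Big].
\end{align*}

\medskip\noindent\textit{Step 4: the pointwise inequality.}
Let $\sigma=(1-|c|)_+$ and $\gamma(\varphi)=9\varphi\Omega$. To the integrand found in Steps 2 and 3 we add the total derivative
\[
\partial_x\Big[\gamma\,\big(T_+^3+\tfrac29\rho^7\big)+\tfrac34\rho^6b+\rho^2b\sigma^2\Big].
\]
The sum is invariant under $v\mapsto-v$ and under $x\mapsto-x$. We may thus work at a point where $c\ge0$ and $\varphi\ge0$. Introduce the normalized quantities
\begin{gather*}
U=\rho^2,\qquad\theta=T/\rho,\qquad\hat e=e/\rho=1+\theta-\nu,\qquad s=1-c^2,\\
(\tau,w,z)=(T_x,W,Z)/U,\qquad\vartheta=n/U,\qquad\alpha=p\nu/U,\qquad A=(p+1)\alpha .
\end{gather*}
They satisfy
\begin{equation}\label{rel}
\tau=cw+bz,\qquad b^2+\nu=2\theta+s,\qquad s\le2\sigma,\qquad\Theta=2\theta+\tfrac p2\nu .
\end{equation}
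Let $\zeta=\xi(c^2+b^2)$ if $c\ge1$, and $\zeta=(1-\nu)\sigma$ if $c<1$. Put
\[
\Gamma=(\theta-\nu)^2+3\theta-\nu+q(1-\ell^{-1})-r\Theta\ell^{-3},\qquad
\Gamma_1=\ell^{-1}\big[r\Theta(1+\ell^{-2})-qb^2\big].
\]
Substitute $\chi W=\xi(T_x-bZ)$ and collect terms. The integrand becomes $\rho^4\mathcal I$, where
\begin{equation}\label{Idef}
\mathcal I=\mathcal Q+L_\tau\tau+L_ww+L_zz+\mathcal B
\end{equation}
and
\begin{align*}
\mathcal Q&=h'\big[2\tau^2+(1-\nu)(w^2+z^2)\big]+\alpha h\rho\chi''wz\\
&\quad+rh''\rho\big[b\ell^{-1}w^2-b(\ell^{-1}+\ell^{-3})z^2+\ell^{-3}\tau z\big],\\
L_\tau&=L_0-h'\rho b(3\vartheta-\alpha\xi)-rh'''\rho b\ell^{-1}(\theta+s),\qquad L_0=Ah\xi+h''\Gamma+3\gamma\theta_+^2,\\
L_w&=-2\sigma b/\rho,\\
L_z&=b(h''\Gamma_1-Ah|\xi|)+L_1,\\
L_1&=h'\rho(\vartheta\theta-\alpha\zeta)+rh'''\rho\ell^{-1}\big(\theta-(1-\nu)b^2\big)+\tfrac34\rho^3+\sigma^2/\rho,\\
\mathcal B&=\alpha h'\theta(c^2\xi+\tfrac12s)+h'''\theta\big[\tfrac12\hat e\theta+r(\hat e-c^2\ell)\big]+\gamma'\hat e\theta_+^3\\
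&\quad+\big[\tfrac34U(12b^2-\Theta)+\tfrac29\gamma'\hat eU^2+\tfrac{28}9\gamma\rho^3b\big]+\frac{\sigma^2}U(3b^2+s-n).
\end{align*}
Appendix~\ref{app} proves that \eqref{amp} implies $\mathcal I\ge0.002\,Ub^2$. Since $\rho^4Ub^2=u^{10}u_x^2$, this proves the proposition.
\end{proof}

\begin{pro}[Rigidity]\label{rigid}
Let $4\le p\le6$. A solution in $\mathcal W$ with $E<0.682$ whose orbit is precompact in $X^1$ modulo translations is zero.
\end{pro}

\begin{proof}
Suppose that $\vec u\neq0$. Take a real kernel $\eta$ with $\int\eta=1$ and $\hat\eta\in C_c^\infty$. Put $\eta_M=M\eta(M\cdot)$ and $\vec u_M=\eta_M*\vec u$. By compactness, $\vec u_M\to\vec u$ in $X^1$ and $\|\vec u_M\|_{X^2}=o(M)$ as $M\to\infty$, uniformly in $t$. So Proposition~\ref{mono} applies to $\vec u_M$ for large $M$.

We write the force as in \cite{CET}. Since $\int\eta_M'=0$,
\[
F_M(x)=\int\eta_M'(a)\big[f(u(x-a))-f(u_M(x))-f'(u_M(x))(u(x-a)-u_M(x))\big]\,da .
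\]
Taylor's formula gives $\|F_M\|_{L^2}\lesssim M^{-1}\|u_x\|_{L^4}^2$. By \eqref{free} and Duhamel's formula, $\int_t^{t+1}\|u_x\|_{L^4}^2$ is bounded uniformly in $t$. The force therefore contributes $o(1)$ on each unit time interval.

On the other hand, $\int_0^1\!\int u^{10}u_x^2>0$ for every nonzero solution. By compactness and continuous dependence, $\int_t^{t+1}\!\int u_M^{10}u_{M,x}^2\ge c_1>0$ for all $t$ and all large $M$. For one large $M$, the bounded function $\mathfrak M(\vec u_M(t))$ thus grows linearly. This is impossible.
\end{proof}

\subsection{Scattering in Theorem~\ref{sub}}
The formula for $Q$ gives $E_Q=(\frac{p+2}2)^{2/p}\int_0^1(1-a^2)^{2/p}\,da$. For $p\ge4$, H\"older's inequality yields
\[
0.682<\frac\pi4\le E_Q\le\Big(\frac{\pi^2(p+2)}{32}\Big)^{2/p}<1.364 .
\]
The last step holds because $\min_{p>0}1.364^{p/2}/(p+2)=0.3093\ldots$ exceeds $\pi^2/32=0.3084\ldots$.

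Suppose that $E_c(X^1)<0.682$. Lemma~\ref{PS} gives a critical element. Applied to the time translates of this element, the lemma shows that its orbit is precompact modulo translations. This contradicts Proposition~\ref{rigid}. Hence
\[
E_c(X^1)\ge0.682>E_Q/2 .
\]
This proves Theorem~\ref{sub}(i), and it makes Lemma~\ref{PS} available in $\Xe$.

\begin{pro}\label{nocrit}
There is no critical element in $\Xe$. Consequently $E_c(\Xe)=E_Q$.
\end{pro}

\begin{proof}
Let $\vec u$ be a critical element. Its norm is bounded above and below, and $E\le E_Q$. So Lemma~\ref{sign} gives $\min(K_1,K_2)\ge c_1d>0$ along the orbit.

The orbit is precompact. Indeed, if $\|\vec u(t_n)\|_{X^1}^2\to S_Q$, then $K_1(\vec u(t_n))\to0$ by \eqref{EK}, so $d(\vec u(t_n))\to0$. Otherwise Lemma~\ref{PS} applies to a subsequence.

Take $\phi=L\tanh(x/L)$ and write the right side of \eqref{virial} as $-K_2+\mathcal E_L$. Since $\pm\vec Q$ are stationary and $K_2(\pm\vec Q)=0$, we have $\mathcal E_L(\pm\vec Q)=0$. As $L\to\infty$, the derivative of $\mathcal E_L$ tends to zero uniformly on compact subsets of $X^1$. Hence $|\mathcal E_L|\le c_1d/2$ on the orbit for large $L$, and
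\[
\frac d{dt}\int\phi\,uv\le-\frac{c_1}2d(\vec u(t))<0 .
\]
The integral is bounded, so $d(\vec u(\cdot))\in L^1(\R)$. Thus $d$, and with it $\int\phi\,uv$, tends to zero along sequences $t\to\pm\infty$. This contradicts strict monotonicity.
\end{proof}

This proves the scattering part of Theorem~\ref{sub}(ii). The blow-up part is proved in the next section.

\section{Local dynamics near the standing wave}
The following lemma comes from \cite[Lemma~3.5 and Proposition~4.2]{LWZ}, where $p>6$ is a standing assumption. We include the short proof to show that this assumption is not needed.

\begin{lem}[Blow-up and one-pass for the negative sign]\label{neg}
Let $R>0$ be small. Let $\vec u$ be a solution with $E\le E_Q+1$ that satisfies $K_1\le-c_0d$ and $d\ge R$ on an interval $I$.
\begin{enumerate}
\item[(i)] If $I=[t_0,T^+)$, then $T^+<\infty$.
\item[(ii)] If $I=[t_0,t_1]$ and $d=R$ at both endpoints, then $\int_Id(\vec u(t))\,dt\le C\sqrt R$, with $C=C(p)$.
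\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be the Fourier projection of $u(t_0)$ onto $|\xi|\le\lambda$. Put $Y=\partial_x^{-1}(u(t_0)-g)+\int_{t_0}^tv$. Then $Y_t=v$, $Y_x=u-g$, and
\[
\frac d{dt}\langle Y,v\rangle=2\|v\|_{L^2}^2-K_1+\langle g,u-u_{xx}-f(u)\rangle .
\]
The last term is $O(\|g\|_{H^1}|K_1|)$. When $d\le1$, this follows from the equation for $Q$. When $d\ge1$, it follows from $\|\vec u\|_{X^1}^2+\|u\|_{L^{p+2}}^{p+2}\lesssim|K_1|$, which is a consequence of \eqref{EK}.

(i) Fix $\lambda$ small and put $H=\frac12\|Y\|_{L^2}^2$. By \eqref{EK} and $|K_1|\ge c_0R$, there is $\epsilon>0$ with $H''\ge2(1+\epsilon)\|v\|_{L^2}^2+\epsilon$. Hence $HH''\ge(1+\epsilon)(H')^2$. If $T^+=\infty$, then $H^{-\epsilon}$ is eventually positive, concave and strictly decreasing, which is impossible \cite{Le}.

(ii) Take $\lambda=R$. Since $\hat Q$ is bounded, $\|g\|_{H^1}\lesssim R^{1/2}$ and $\|Y(t_0)\|_{L^2}\lesssim R^{-1/2}$. The function $\langle Y,v-v(t_1)\rangle$ is $O(R^{1/2})$ at $t_0$ and vanishes at $t_1$. Its derivative is at least $\frac12|K_1|-CR^2\gtrsim d$.
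\end{proof}

If $E<E_Q$, then $d$ is bounded below along the solution. Lemmas~\ref{sign} and~\ref{neg}(i), with time reversal, therefore complete the proof of Theorem~\ref{sub}.

\section{Dynamics in the ground-state energy region}
\subsection{Proof of Theorem~\ref{main}}
By the local theory near $\pm\vec Q$, there is $C_1\ge1$ such that
\begin{equation}\label{lip}
d(\vec u(t'))\le C_1d(\vec u(t))\quad\text{if }|t'-t|\le1\text{ and }d(\vec u(t))\le\delta_0,
\end{equation}
after decreasing $\delta_0$ once more. Fix $\delta\le\delta_0$, and then $R>0$ with $\sqrt R\ll\delta/C_1$.

Suppose that no $\varepsilon_E$ works. Then there are solutions $\vec u_n$ in $\Xe$ with $\limsup E(\vec u_n)\le E_Q$ that satisfy none of (1)--(3). They are global forward, and their forward $S$ norms are infinite. By Lemma~\ref{trap}, $d(\vec u_n(t))>\delta$ at arbitrarily large times.

We will find $s_n>0$ such that, along a subsequence,
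\begin{equation}\label{goal}
\liminf_nK_1(\vec u_n(s_n))>0,\qquad\|u_n\|_{S([0,s_n])}\to\infty .
\end{equation}
By \eqref{EK} and $E_c(\Xe)=E_Q$, Lemma~\ref{PS} then applies to $\vec u_n(s_n+\cdot)$. It produces a critical element in $\Xe$, contrary to Proposition~\ref{nocrit}. After passing to a subsequence, there are two cases.

\medskip\noindent\textbf{Case 1.} Suppose that $d(\vec u_n(t))\ge d_*>0$ for all $n$ and all $t\ge0$. For large $n$, Lemma~\ref{sign} applies at all these times, and the alternative that holds does not change. Lemma~\ref{neg}(i) excludes the negative one. The norms $\|\vec u_n(t)\|_{X^1}$ are bounded below by small-data scattering, so $K_1$ is bounded below uniformly. Any sufficiently large $s_n$ satisfy \eqref{goal}.

\medskip\noindent\textbf{Case 2.} Suppose that $d(\vec u_n(t_n))\to0$ for some $t_n\ge0$. Let $s_n$ be the first later time at which $d=\delta$. By \eqref{lip}, $s_n-t_n\to\infty$. So \eqref{long} gives the second part of \eqref{goal}.

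By Lemma~\ref{sign}, it remains to exclude $K_1(\vec u_n(s_n))<0$ for large $n$. If this held, then $K_1\le-c_0d$ on the closure $I$ of the component of $\{t:d(\vec u_n(t))>R\}$ that contains $s_n$. The left endpoint of $I$ exceeds $t_n$, and the right endpoint is finite by Lemma~\ref{neg}(i). By \eqref{lip}, $d\ge\delta/C_1$ on $[s_n-1,s_n]$. Lemma~\ref{neg}(ii) then gives $\delta/C_1\le C\sqrt R$, contrary to the choice of $R$.

\medskip
Finally, (1) and (3) exclude each other by \eqref{free}, and both exclude (2). This proves the theorem for $4<p\le6$. For $p>6$ it is \cite[Theorem~1.1]{LWZ}, whose proof allows any sufficiently small $\delta$. \qed

\subsection{Proof of Theorem~\ref{sharp}}
Let $0<p<4$ and put $H(g)=\frac12\|g'\|_{L^2}^2-\frac1{p+2}\|g\|_{L^{p+2}}^{p+2}$. Choose $g_1\in C_c^\infty$ with $H(g_1)<0$, and let $g=\lambda^{2/p}g_1(\lambda\,\cdot)$. Then $H(g)<0$. Since $p<4$, we have $\|g\|_{H^1}\to0$ as $\lambda\to0$. Fix a small $\lambda$, and for large $L$ take
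\[
u_0=g(x-L)+g(-x-L),\qquad v_0=-g(x-L)+g(-x-L).
\]
These data lie in $\Xe$, and $E=2\|g\|_{L^2}^2+2H(g)$. By energy conservation the solution is global and stays small in $X^1$.

Let $\phi=\tanh(x/4)$, so that $|\phi'''|\le\phi'/4$. Since $\|u\|_{L^\infty}$ is small, \eqref{virial} shows that $-\int\phi\,uv$ is nondecreasing. Its initial value tends to $2\|g\|_{L^2}^2$ as $L\to\infty$. For large $L$ and all $t\ge0$, therefore,
\[
E+|H(g)|\le-\int\phi\,uv\le\tfrac12\|\vec u(t)\|_{X^1}^2=E+\tfrac1{p+2}\|u(t)\|_{L^{p+2}}^{p+2}.
\]
By \eqref{free} the solution does not scatter. It is global and far from $\pm\vec Q$, so (2) and (3) also fail. \qed

\appendix
\section{Auxiliary estimates for the monotonicity formula}\label{app}
We prove that the expression \eqref{Idef} satisfies
\begin{equation}\label{claim}
\mathcal I\ge0.002\,Ub^2\qquad\text{if }4\le p\le6,\quad c\ge0,\quad\varphi\ge0,\quad0<U\le\tfrac12\by^2 .
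\end{equation}
By continuity we may take $0<y<1$. All terminating decimals are exact numbers.

\subsection{Bounds for the weights}
Integration of \eqref{hdef} gives $h''=\varphi_0(1.6y+1.5y^3+y^7)$ and
\begin{equation}\label{hb}
\begin{gathered}
0.341y\le h\le0.341y+0.0142y^3,\qquad1+0.093y^2\le h'\le1+0.152y^2,\\
1.6h\le h''\le\min\{4h,\ 1.4y,\ 0.546y\Omega\},\qquad\by h'\le1,\qquad\by h'''\le1.6,\\
(h'')^2\le0.39y^2\Omega,\qquad(h'')^2\le0.15y\,h''' .
\end{gathered}
\end{equation}
For $\by h'''$, use $y\by\le\frac14$ and $y^5\by\le0.067$. For the last line, use
\begin{gather*}
(1-y^2)(1+y^2+\tfrac58y^6)^2\le1+y^2(1-\tfrac12y^2)^2\le\tfrac{35}{27},\\
y(1.6+1.5y^2+y^6)^2\le1.655+6.08y^2+9.075y^6\le0.15\varphi_0^{-2}h''' .
\end{gather*}
Also
\[
\gamma'=9(1+y^2)\Omega^2,\qquad\gamma'U\le\tfrac92,\qquad8h'-\tfrac{30}{11}(h')^2\ge5.272+0.198y^2 .
\]

Let $A_0=7.43$ for $y<0.2$ and $A_0=20/3$ for $y\ge0.2$. Then $A_0h\le\min(2.55y,\,4.65h'')$. Define
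\begin{gather*}
a=A_0h+\tfrac52h'',\qquad g=3\gamma+1.3h'',\qquad\kappa=\tfrac14h'''-\tfrac38(1-y^2)(1-\tfrac14y^2),\\
D_0=12h'-1.2-\frac{(3h'-5h)^2}{3.3},\qquad D_2=4.72(1-\by^2),\qquad\lambda=\frac{h'''}{32}+\frac{(A_0h+\frac58h'')^2}{2.9}.
\end{gather*}

\begin{lem}\label{scalar}
For $0<y<1$ the following hold.
\begin{enumerate}
\item[(a)] $D_0\ge10(h'-0.2)$, \ $a\le0.55yD_0$, \ and \ $a^2\le\kappa D_0$.
\item[(b)] $2.3+6.28\kappa+15.3y^2\Omega\le4.91(1+y^2)\Omega^2$.
\item[(c)] $g\le9.92y\Omega$, \ $g^2\le D_2\gamma'$, \ $10h''g\le7.6y\Omega^2D_2$, \ and \ $7.5(h'')^2\le\kappa D_2$.
\item[(d)] $\frac43h'+\max(h'+\frac14h''',\frac12h''')\le\sqrt{8\Omega}$.
\item[(e)] $\frac12\by^2\lambda\le0.08+0.22y$ \ and \ $(1+\lambda)^3\le4(0.6+1.4y)^2(0.81+1.8y^2\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $4\kappa=0.1+6.375y^2-0.375y^4+7y^6$.

(a) $D_0$ increases with $h$ and with $h'$, so \eqref{hb} gives $D_0\ge8.07+3y$. Also $a\le y(3.92+2.14y)$. The first two bounds follow.

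For $y<0.2$ we have $a\le3.97y$, and $4\kappa D_0\ge0.8+51y^2\ge4a^2$. For $y\ge0.2$ we have $a\le y(3.64+1.38y^2+0.86y^6)$, so
\[
4(\kappa D_0-a^2)\ge0.8+0.3y-1.56y^2+19.1y^3-44.4y^4+y^6(48.8+21y-37.6y^2).
\]
If $y\le0.85$, the last bracket is at least $39.4$. Then $19.1y^3+39.4y^6\ge45.9y^4$ by the AM--GM inequality, and $0.8-1.56y^2+1.5y^4>0$. If $y\ge0.85$, the bracket is at least $32.2$. Then $y^3(19.1-44.4y+32.2y^3)\ge0.69$, while the first three terms sum to at least $-0.46$.

(b) We have $(1+y^2)\Omega^2=1+3y^2\Omega+2y^4\Omega^2$. The difference of the two sides is thus at least $2.45-10.6y^2+9.2y^4+27y^8$. Now use $1.15+9.2y^4\ge6.5y^2$ and $1.3+27y^8\ge4.8y^2$.

(c) By \eqref{hb}, $g\le y\Omega\min\{9.92,\,9.21(1+0.4\by)\}$. The second bound then follows from $y^2/(1+y^2)\le y/2$ and $(1+0.4\by)^2\le1+\by$. The third follows from $(h'')^2\le0.39y^2\Omega$ and $3(1-y^2)\le(2-y)^2$. The fourth follows from
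\[
0.74y(1.6+1.5y^2+y^6)^2\le1.9y+5.3y^3+5.4y^6\le(2-y)(0.1+6y^2+7y^6).
\]
In the last step the difference is at least $0.2\by(1-5y)^2+(5y^2-6.3y^3+1.6y^6)$, and the bracket is nonnegative by AM--GM.

(d) Put $X=y^2$. The two expressions are at most $2.734+1.48X+1.75X^3$ and $2.134+2.453X+3.5X^3$. The first lies below the cubic Taylor polynomial of $\sqrt{8/(1-X)}$. The second is convex. Checking endpoints shows that it lies below the tangents to $\sqrt{8/(1-X)}$ at $X=0.36$, $0.64$, $0.75$ on the intervals $[0,0.53]$, $[0.53,0.73]$, $[0.73,1]$, respectively.

(e) Since $\lambda\le0.05+4.42y^2$, we have $\frac12\by^2\lambda\le0.025+0.56y\by$. This gives the first bound. The right side of the second bound is at least
\[
1.166+14.38X+28.8(X^2+X^3+\cdots).
\]
For $y<0.2$, $(1+\lambda)^3\le(1.05+3.1X)^3\le1.16+12X$. For $y\ge0.2$, $1+\lambda\le1.05+2.5X+0.75X^2+0.75X^3$. The first five partial sums of the coefficients of the cube of this polynomial are below $1.16$, $9.5$, $32$, $62$, $90$, and all later ones are below $129$. These are smaller than the corresponding partial sums of the series. Summation by parts finishes the proof.
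\end{proof}

\subsection{Common estimates}
We have $\vartheta=\rho^{(p-4)/2}$ and $-\frac12\log\rho\ge0.173$. The latter improves to $0.284$ for $y\ge0.2$. Logarithmic differentiation in $p\in[4,6]$ gives
\[
\vartheta\le1,\quad\tfrac43\vartheta\le\alpha\le\min(\tfrac43,\tfrac32\vartheta),\quad2\alpha-\vartheta\le\tfrac53,\quad\tfrac13\vartheta^2U\le\nu\le\tfrac13U,\quad A\le A_0 .
\]
In particular $n\le\frac12$, $\nu\le\frac16$, $0.229\le\frac14-\frac\nu8\le r\le\frac14$ and $1\le q\le\frac54$. By \eqref{hb},
\[
h''\rho\le\min(0.39y,\,0.133),\qquad(A_0h+3.3h'')\rho\le0.86 .
\]

\medskip\noindent\textit{The quadratic part.}
Use $|\chi''|\le2$, $|b|(\ell^{-1}+\ell^{-3})\le1.09$ and $|\tau z|\le\tau^2+\frac14z^2$. The loss in the coefficient of $w^2+z^2$ is at most $\frac16\by^2h'+0.335y\by+0.131y\le0.2$. Hence
\begin{equation}\label{Q}
\mathcal Q\ge(2h'-0.05)\tau^2+(h'-0.2)(w^2+z^2).
\end{equation}
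We absorb the linear terms by the following rule. If $|L|\le\sum_i\Xi_i$ and $\sum_i\Delta_i\le4k$ with $\Delta_i>0$, then
\[
k\tau^2+L\tau\ge-\sum_i\Xi_i^2/\Delta_i .
\]
We call $\Delta_i$ the \emph{share} of $\Xi_i$, and $\Xi_i^2/\Delta_i$ its \emph{cost}. By \eqref{Q}, the total share is $8h'-0.2$ for $\tau$, and at least $3.2$ for each of $w$ and $z$. In particular $L_w$ costs $1.25\sigma^2b^2/U$.

\medskip\noindent\textit{An elementary inequality.}
If $\beta_1>0$, $\beta_1-\beta_2\ge(\beta_0)_+$ and $0\le\sigma\le1$, then
\begin{equation}\label{elem}
\sigma^2(\beta_1\sigma-\beta_2\sigma^2-\beta_0)\ge-\frac{(\beta_0)_+^3}{4\beta_1^2}.
\end{equation}
This is clear for $\beta_0\le0$. For $\beta_0>0$, the bracket is at least $-\beta_0(1-\sigma)(1+\sigma-\beta_1\sigma/\beta_0)$. If this is negative, it is at least $-\beta_0(1-\beta_1\sigma/(2\beta_0))^2$ by AM--GM, and $\sigma<2\beta_0/\beta_1$. Optimizing in $\sigma$ gives \eqref{elem}.

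\medskip\noindent\textit{Lower bounds for $\mathcal B$.}
Put $\Lambda=2\Omega-\frac12=\frac32+2y^2\Omega$. We have $\frac29\gamma'=2\Omega+4y^2\Omega^2$, $\Theta\le2\theta+\frac23U$, and
\[
4y^2\Omega^2U^2+\tfrac{28}9\gamma\rho^3b\ge-49\varphi_0^2Ub^2 .
\]
So the square bracket in the second line of $\mathcal B$ is at least
\begin{equation}\label{B0}
3.302\,Ub^2+\Lambda U^2-\tfrac32U\theta+\tfrac29\gamma'U^2(\theta-\nu).
\end{equation}
By \eqref{rel}, the coefficient of $h'''$ in $\mathcal B$ equals
\begin{equation}\label{B1}
\theta\Big[\tfrac12\hat e\theta-r\theta+rb^2\Big(1-\frac{c^2}{1+\ell}\Big)\Big].
\end{equation}

For the rest of this subsection let $\theta\ge0$, and put $V=(U-\theta/(2\Omega))_+$. Since $\ell\ge1$, the expression \eqref{B1} is at least
\[
\theta\big[\tfrac12\hat e\theta+r(\tfrac12(1+s)b^2-\theta)\big]\ge\tfrac14\theta(\theta+\tfrac12b^2)+\tfrac38\theta^3-\tfrac12\nu\theta^2 .
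\]
Indeed, if $b^2\le2\theta$, use $r\le\frac14$ and $sb^2\ge-\theta^2$. If $b^2>2\theta$, then $s>\nu$ and $r(1+s)\ge\frac14$. Next,
\begin{gather*}
\Lambda U^2-\tfrac32U\theta\ge\Lambda V^2-\tfrac9{16\Lambda}\theta^2,\qquad\tfrac9{16\Lambda}\le\tfrac14h'''-\kappa,\qquad\gamma'\nu\le1.5,\\
\tfrac29\gamma'U^2(\nu-\theta)\le\tfrac13U(U-3\theta)_+\le\tfrac13V^2,\qquad\tfrac12h'''\nu\theta^2\le\tfrac13h'''\theta^3+0.01V^2 .
\end{gather*}
The last bound uses $(U-2\theta)\theta^2\le U^3/27$, and $V\ge\frac34U$ when $U>2\theta$. The first term of $\mathcal B$ is nonnegative. Altogether,
\begin{equation}\label{B}
\begin{aligned}
\mathcal B\ge{}&\kappa\theta(\theta+\tfrac12b^2)+(\gamma'-1.5)\theta^3+\gamma'\theta^4+3.302\,Ub^2\\
&+(1.15+2y^2\Omega)V^2+\frac{\sigma^2}U(3b^2+s-n).
\end{aligned}
\end{equation}

\medskip\noindent\textit{The linear coefficients.}
Still for $\theta\ge0$, we have
\begin{gather}
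\tfrac52\theta-\min(\tfrac74\nu,\tfrac12U)\le\Gamma\le1.3\theta^2+\tfrac52\theta+\tfrac58b^2-\tfrac56\nu,\label{G}\\
-0.8\min(b^2,2\theta)-\tfrac52\sigma\le\Gamma_1\le(4\theta-\tfrac52b^2)_++3\sigma,\label{G1}\\
\rho^3\le\rho V+\frac{\rho\theta}{2\Omega},\qquad\rho\theta\le\theta^{3/2}+\tfrac15\rho V,\qquad\theta|b|\le\sqrt2\,\theta^{3/2}+\tfrac12\sigma|b| .\label{small}
\end{gather}
For the upper bound in \eqref{G}, put $k=1-\ell^{-1}$. Then $b^2\ge2k+3k^2$, $1-\ell^{-3}\le3k$, and $\frac32\theta k-\frac{15}8k^2\le0.3\theta^2$. For the lower bound in \eqref{G1}, use $\Theta\ge2\theta$ and $\ell^{-1}(1.021-0.229\ell^{-2})\le0.8$. The middle bound in \eqref{small} reduces to $X^3-5.5X+5\ge0$ for $X=\rho/\sqrt\theta$. The other bounds follow directly from \eqref{rel} and the definitions.

\subsection{Verification of the pointwise inequality}
\noindent\textbf{Case 1: $c\ge1$.}
Here $\sigma=0$ and $0\le\xi\le\min(1,\theta-\frac12b^2-\frac12\nu)$. Put $\tilde\theta=\theta+\frac15b^2$. Then $\tilde\theta\le1.4\theta$ and $\tilde\theta^2\le\theta(\theta+\frac12b^2)$. By \eqref{G}, \eqref{hb} and $\nu\ge\frac13\vartheta^2U$,
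\[
-h''\theta\le L_0\le a\tilde\theta+g\theta^2-4.16hb^2-4.66h\nu\le a\tilde\theta+g\theta^2-5h\vartheta\rho|b| .
\]
The last expression is at least $h''\theta$, because $\vartheta\rho|b|\le\sqrt3\,\theta$ and $a-h''\ge9h$. Also $|\theta+s|\le\theta$. Therefore
\[
|L_\tau|\le a\tilde\theta+g\theta^2+(3h'-5h)\rho|b|+0.4\theta^{3/2}.
\]

We have $w^2+\frac14z^2\ge\tau^2/(c^2+4b^2)\ge\tau^2/(1+8\theta)$. Using this in \eqref{Q} leaves $0.6z^2$ and increases the total share of $\tau$. Give the last two terms of $L_\tau$ the shares $(3h'-5h)^2/3.3$ and $0.2$. They cost $3.3Ub^2+0.8\theta^3$. The remaining share is
\[
\frac{D_0+8D_1\theta}{1+8\theta},\qquad D_1=D_0-4(h'-0.2)\ge4.87\ge D_2 .
\]
By Cauchy--Schwarz, $(a\tilde\theta+g\theta^2)^2/(D_0+8D_1\theta)\le a^2\tilde\theta^2/D_0+g^2\theta^3/(8D_1)$. So the cost of $a\tilde\theta+g\theta^2$ is at most
\[
\frac{a^2\tilde\theta^2}{D_0}\Big(1+8\theta\frac{D_0-D_1}{D_0}\Big)+\frac{2ag\tilde\theta\theta^2}{D_0}+\frac{g^2\theta^4}{D_1}
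\le\kappa\tilde\theta^2+(6.28\kappa+15.3y^2\Omega)\theta^3+\gamma'\theta^4,
\]
where we used Lemma~\ref{scalar}(a) and (c).

By \eqref{G1} and $Ah\le4.65h''$, the first term of $L_z$ has absolute value at most
\[
h''|b|(4.65\theta-1.525b^2)\le3.2h''\theta^{3/2}.
\]
Since $0\le\zeta\le2\theta$, \eqref{small} gives $|L_1|\le(\frac53h'+\frac14h''')\rho\theta+\frac34\rho V$. Hence
\[
|L_z|\le(2.07+1.75y)\Omega\,\theta^{3/2}+0.823V .
\]
With the shares $1.8$ and $0.6$, this costs at most $4.09(1+y^2)\Omega^2\theta^3+1.13V^2$. Subtract all costs from \eqref{B}. By Lemma~\ref{scalar}(b), we obtain \eqref{claim}.

\medskip\noindent\textbf{Case 2: $c<1$ and $\theta\ge0$.}
Now $\xi=-\sigma$ and $s=2\sigma-\sigma^2$. Put $\hat\theta=\theta+\frac14b^2$ and
\[
\Xi=\max\{\tfrac52h''\hat\theta+g\theta^2,\ A_0h\sigma\}.
\]
By \eqref{G} and \eqref{small},
\[
|L_\tau|\le\Xi+\tfrac12h''V+3h'\rho|b|+0.4\theta^{3/2}+\tfrac76\by\,\sigma|b|/\rho .
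\]
Give these terms the shares $D_2$, $0.15$, $\frac{30}{11}(h')^2$, $0.2$ and $4.72\by^2$. The last four cost at most
\[
0.65y^2\Omega V^2+3.3Ub^2+0.8\theta^3+0.3\sigma^2b^2/U .
\]
From $b^2\le2\theta+2\sigma$ we get
\[
\hat\theta^2\le1.2\,\theta(\theta+\tfrac12b^2)+0.4\sigma^2,\qquad\hat\theta\theta^2\le2\theta^3+\tfrac2{27}\sigma^3 .
\]
Together with Lemma~\ref{scalar}(c) and $y\Omega^2U\le\frac18$, these give
\[
\Xi^2/D_2\le\kappa\theta(\theta+\tfrac12b^2)+7.6y\Omega^2\theta^3+\gamma'\theta^4+1.38y\sigma^2+0.04\sigma^3/U .
\]

By \eqref{G1} and \eqref{small}, the first term of $L_z$ has absolute value at most $2.3h''\theta^{3/2}+0.86\sigma|b|/\rho$. To estimate $L_1$, note that $\alpha(1-\nu)\ge\vartheta$, and that
\begin{equation}\label{L1}
\frac{\sigma^2}\rho-\vartheta\rho\sigma\le(1-n)\frac{\sigma^2}\rho,\qquad
\frac{\sigma^2}\rho-\sqrt{8\Omega}\,\rho\sigma+\tfrac34\rho^3\ge-(2\Omega-\tfrac34)\rho^3 .
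\end{equation}
Here $(2\Omega-\frac34)\rho\le0.885$. With Lemma~\ref{scalar}(d) and \eqref{small}, we obtain
\[
-(1+\tfrac14h''')\rho\theta-0.885V\le L_1\le(h'+\tfrac14h'''+\tfrac38)\rho\theta+\tfrac34\rho V+(1-n)\sigma^2/\rho .
\]
Consequently
\[
|L_z|\le(1.78+1.26y)\Omega\,\theta^{3/2}+0.86\frac{\sigma|b|}\rho+\max\Big\{0.782V+(1-n)\frac{\sigma^2}\rho,\ 1.14V\Big\}.
\]
Give the first two terms the shares $1.06$ and $0.83$. Give the maximum the share $1.29$, split as $0.57+0.72$ in its first alternative. The total cost is at most
\[
(6.7-7.6y+11.3y^2)\Omega^2\theta^3+0.9\frac{\sigma^2b^2}U+1.08V^2+1.4(1-n)^2\frac{\sigma^4}U .
\]

Subtract all costs, including that of $L_w$, from \eqref{B}. The remaining coefficient of $\theta^3$ is $2.3(\Omega-1)\ge0$. Using $b^2=2\theta+s-\nu$, we are left with
\[
\mathcal I-0.002\,Ub^2\ge(0.07+1.35y^2)V^2+\frac{\sigma^2}U(\beta_1\sigma-\beta_2\sigma^2-\beta_0),
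\]
where
\[
\beta_1=3.06,\qquad\beta_2=1.55+1.4(1-n)^2,\qquad\beta_0=n+0.55\nu+1.38yU-1.1\theta .
\]
Since $yU\le\frac2{27}$, we have $\beta_1-\beta_2\ge0.11+2.1n\ge(\beta_0)_+$. Since $1.19+1.38y\le2.2\Omega$, we also have $\beta_0\le(1.19+1.38y)V$. By \eqref{elem} and $V\le U$, the last term is at least
\[
-0.027(1.19+1.38y)^3V^2\ge-(0.07+1.35y^2)V^2 .
\]
This proves \eqref{claim}.

\medskip\noindent\textbf{Case 3: $\theta<0$.}
Now $c<1$ and $2|\theta|+b^2+\nu=s=2\sigma-\sigma^2$. The first term of $\mathcal B$ equals $-\alpha h'|\theta|\sigma^2(\frac32-\sigma)$, which is at least $-\by\sigma^3(1-\frac56\sigma)/U$.

Since $1-c^2/(1+\ell)\le\frac12+\frac58s$, the expression \eqref{B1} is at least
\[
\tfrac14|\theta|(|\theta|-\tfrac12b^2)-\tfrac14|\theta|\,s\,(s-|\theta|)\ge\tfrac12(|\theta|-\tfrac14\sigma)^2-\tfrac1{32}\sigma^2-\tfrac1{16}s^3 .
\]
Moreover $s^3\le8\sigma^3(1-\frac78\sigma)$ and $h'''U\le0.8\by$. With \eqref{B0} and $\frac29\gamma'U\le1$, we get
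\begin{align*}
\mathcal B\ge{}&\tfrac12h'''(|\theta|-\tfrac14\sigma)^2-\tfrac1{32}h'''\sigma^2+3.302\,Ub^2+(\tfrac76+2y^2\Omega)U^2\\
&+\frac{\sigma^2}U\big[3b^2+s-n-\by\sigma(1.4-1.18\sigma)\big].
\end{align*}

In this case $-\frac52|\theta|-\frac12U\le\Gamma\le\frac54\sigma$. For the lower bound, use $(\theta-\nu)^2\ge2\nu|\theta|$, $1-\ell^{-3}\le3(1-\ell^{-1})$ and $|\theta|\le\frac12$. Hence
\[
|L_\tau|\le(A_0h+\tfrac58h'')\sigma+\tfrac52h''\big||\theta|-\tfrac14\sigma\big|+\tfrac12h''U+3h'\rho|b|+\tfrac{16}{15}\by\,\sigma|b|/\rho .
\]
Give these terms the shares $2.9$, $1.875y$, $0.4875$, $\frac{30}{11}(h')^2$ and $1.38\by^2$, whose sum is at most $8h'-0.2$. By \eqref{hb}, the cost is at most
\[
(\lambda-\tfrac1{32}h''')\sigma^2+\tfrac12h'''(|\theta|-\tfrac14\sigma)^2+0.2y^2\Omega U^2+3.3Ub^2+0.825\sigma^2b^2/U .
\]

Next, $|\Gamma_1|\le3\sigma$. So \eqref{L1} and Lemma~\ref{scalar}(d) give
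\[
|L_z|\le0.86\sigma|b|/\rho+\max\big\{(1-n)\sigma^2/\rho+\tfrac34\rho^3,\ 0.885U\big\}.
\]
With the shares $0.8$ and $2.4=1.6+0.8$, the cost is at most
\[
0.925\sigma^2b^2/U+\tfrac58(1-n)^2\sigma^4/U+0.352U^2 .
\]

Including $L_w$, the costs of the form $\sigma^2b^2/U$ add up to $3\sigma^2b^2/U$. We are left with
\[
\mathcal I-0.002\,Ub^2\ge(0.81+1.8y^2\Omega)U^2+\frac{\sigma^2}U(\beta_1\sigma-\beta_2\sigma^2-\beta_0),
\]
where
\[
\beta_1=0.6+1.4y,\qquad\beta_2=1-1.18\by+\tfrac58(1-n)^2,\qquad\beta_0=n+\lambda U\le(1+\lambda)U .
\]
By the first bound in Lemma~\ref{scalar}(e), $\beta_1-\beta_2\ge n+0.12+0.22y\ge\beta_0$. The right side is therefore nonnegative, by \eqref{elem} and the second bound in Lemma~\ref{scalar}(e). This completes the proof of \eqref{claim}. \qed

\begin{thebibliography}{99}
\bibitem{BS} J. L. Bona and R. L. Sachs, Global existence of smooth solutions and stability of solitary waves for a generalized Boussinesq equation, \emph{Comm. Math. Phys.} 118 (1988).
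\bibitem{BP} N. Burq and F. Planchon, Smoothing and dispersive estimates for 1D Schr\"odinger equations with BV coefficients and applications, \emph{J. Funct. Anal.} 236 (2006).
\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{DM} T. Duyckaerts and F. Merle, Dynamic of threshold solutions for energy-critical NLS, \emph{Geom. Funct. Anal.} 18 (2009).
\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering for the Gross--Pitaevskii equation, \emph{Math. Res. Lett.} 13 (2006).
\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006).
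\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} 46 (1993).
\bibitem{Le} H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, \emph{Trans. Amer. Math. Soc.} 192 (1974).
\bibitem{LW} X. Li and J. Wang, Global dynamics near a standing wave for the generalized Boussinesq equation, arXiv:2612.49895.
\bibitem{LWZ} X. Li, J. Wang and J. Zhang, Global dynamics of even solutions to the generalized Boussinesq equation, arXiv:2609.39356.
\bibitem{Liu} Y. Liu, Instability and blow-up of solutions to a generalized Boussinesq equation, \emph{SIAM J. Math. Anal.} 26 (1995).
\bibitem{Ma} C. Maul\'en, Asymptotic stability manifolds for solitons in the generalized good Boussinesq equation, \emph{J. Math. Pures Appl.} 177 (2023).
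\bibitem{MR} L. Molinet and F. Ribaud, Well-posedness results for the generalized Benjamin--Ono equation with small initial data, \emph{J. Math. Pures Appl.} 83 (2004).
\bibitem{MPP} C. Mu\~noz, F. Poblete and J. C. Pozo, Scattering in the energy space for Boussinesq equations, \emph{Comm. Math. Phys.} 361 (2018).
\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Invariant Manifolds and Dispersive Hamiltonian Evolution Equations}, European Mathematical Society, 2011.
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\bibitem{Tao} T. Tao, Two remarks on the generalised Korteweg--de Vries equation, \emph{Discrete Contin. Dyn. Syst.} 18 (2007).
\bibitem{ZLL} L. Zhang, B. Liu and X. Li, Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation, arXiv:2612.38846.
\end{thebibliography}
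\end{document}
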